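\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\Prb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cc}{\leftrightarrow}
\newcommand{\Long}{\mathtt{Long}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Haar Shifts and Long Vortex Lines in Tricolour Percolation and the XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In tricolour percolation, the cells of the tessellation of $\R^3$ by truncated
octahedra are coloured independently with three colours, and the edges at which
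all three colours meet form disjoint paths. Sheffield and Yadin asked whether the
symmetric point $(\frac13,\frac13,\frac13)$ lies in the extended phase, where long
paths occur at every scale. We first prove that it does, and that the path through
a given edge has infinite expected length. The proof adapts the Haar measure
argument of Hansen, Kj\ae r and Klausen for the uniform even subgraph to lines
which depend non-linearly on the Haar distributed variable. We then extend the
result to $d$ colours in dimension $d$ for every prime power $d$. Finally, we show
that the vortex lines of the XY model on $\Z^3$ have infinite expected length
throughout the phase of exponential decay, in agreement with the picture of
Onsager and Feynman.
\end{abstract}

\maketitle

\section{Introduction}

A random phase in three dimensions winds around a random family of lines. Onsager
\cite{Ons} and Feynman \cite{Fey} proposed that a superfluid loses its order when
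these vortex lines become large. Vachaspati and Vilenkin \cite{VV} modelled the
formation of cosmic strings by the vortex lines of independent phases taking three
equally likely values. Both situations have been simulated extensively, see e.g.\
\cite{BKJ,BDS,KLNRR,NC}.

The simplest version of the problem is \emph{tricolour percolation}. Each cell of
the tessellation of $\R^3$ by truncated octahedra independently receives one of
three colours, according to a probability vector $\mathbf p$. Three cells meet at
every edge and four at every vertex. Hence, the edges which see all three colours
form disjoint loops and bi-infinite paths, called \emph{tricolour paths}.

The mathematical study of this model was initiated by Sheffield and Yadin
\cite{SY}. They proved that every $\mathbf p$ belongs to one of two phases. In the
\emph{compact} phase, the length of the path through a given edge has an
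exponential tail. In the \emph{extended} phase, a box of side $n$ meets a path of
diameter at least $n$ with probability bounded below uniformly in $n$. They also
showed that the extended phase is closed and non-empty, and they posed the
following question, which to our knowledge has remained open.

\begin{question}[\cite{SY}]\label{q:SY}
Does $\mathbf p=(\frac13,\frac13,\frac13)$ belong to the extended phase?
\end{question}

The usual tools of percolation theory are of little help here, since the existence
of a long tricolour path is not monotone in any of the colours. A similar
difficulty arises for the loop $\mathrm O(1)$ model, where Hansen, Kj\ae r and
Klausen \cite{HKK} overcame it by viewing the uniform even subgraph as a Haar
measure. If $\gamma$ is a loop wrapping around a torus, then $\eta$ and
$\eta\triangle\gamma$ have the same law, and for topological reasons at least one
of them contains a long loop. Related parity arguments appear in \cite{CGHP,KS},
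and the Haar measure approach was developed further, including for $\Z_q$-valued
flows, in \cite{HK}.

At the symmetric point, the colouring is Haar distributed on a product of copies of
$\Z_3$. However, the tricolour paths do not form a group, and their total flux
around a torus vanishes for every colouring, so there is no wrapping loop to add.
We will show that the argument survives if the pair $\eta,\eta\triangle\gamma$ is
replaced by six translates of the colouring.

\subsection{Overview of the results and their proofs}

Formal definitions are given in Section~\ref{sec:prelim}. We use linear coordinates
in which the centres of the cells form $\Z^d$, and all distances are in the supremum
norm. Let $\Lambda_n=[-n,n]^d\cap\Z^d$ and
\[
H_n=[-5n,5n]^{d-1}\times\{0\}.
\]
We refer to both tricolour paths and vortex lines as \emph{lines}. Let $\Long_n$ be
the event that $H_n$ is crossed by a line of diameter greater than $n$. Let $L_e$ be
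the number of edges of the line through the edge $e$, with $L_e=0$ if there is none.

Our main theorem answers Question~\ref{q:SY}.

\begin{theorem}\label{thm:main}
For tricolour percolation with $\mathbf p=(\frac13,\frac13,\frac13)$,
\[
\Prb[\Long_n]\geq\tfrac16\qquad\text{for all }n\geq1.
\]
In particular, $\mathbf p$ belongs to the extended phase. Furthermore, there exists
$c>0$ such that $\Prb[L_e\geq\ell]\geq c/\ell$ for every edge $e$ and all
$\ell\geq1$. It follows that $\E[L_e]=\infty$.
\end{theorem}

The model makes sense in every dimension: one colours the tessellation of $\R^d$ by
permutohedra with $d$ colours and keeps the edges at which all of them meet.

\begin{theorem}\label{thm:higher}
Let $d$ be a prime power, and let the $d$ colours be equally likely. Then
$\Prb[\Long_n]\geq d^{-(d-1)}$ for all $n\geq1$, and there exists $c>0$ such that
$\Prb[L_e\geq\ell]\geq c/\ell$ for every edge $e$ and all $\ell\geq1$.
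\end{theorem}

In \cite{HKK}, the Haar measure appears after conditioning on a random-cluster
configuration. The same device lets us treat an interacting model. Let $\beta_c$ be
the inverse temperature at which the correlations of the XY model on $\Z^3$ cease
to decay exponentially.

\begin{theorem}\label{thm:XY}
For the vortex lines of the XY model on $\Z^3$ at any $\beta\in[0,\beta_c)$, there
exist $c,C>0$ such that
\[
\Prb[\Long_n]\geq\tfrac14-Ce^{-cn}\qquad\text{and}\qquad
\Prb[L_e\geq\ell]\geq\frac c\ell
\]
for all $n,\ell\geq1$ and every dual edge $e$. It follows that $\E[L_e]=\infty$.
\end{theorem}

Thus, exponential decay of the spin correlations forces large vortex loops. We make
no claim in the converse direction, and simulations indicate that the geometric
threshold need not coincide with the thermodynamic one \cite{BKJ,KLNRR}. The closest
rigorous result we know of is that of Aizenman \cite{Aiz}, who showed that a planar
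$\mathrm O(2)$ model in which a hard constraint forbids vortices cannot have
exponential decay.

The strategy for Theorem~\ref{thm:main} is as follows. We divide space into three
wedges meeting along an axis and add a constant to the colours in each wedge. This
preserves the law. We show that a certain signed sum of six of the resulting line
configurations equals the axis modulo $3$, whatever the original colouring was. A
short loop far from the axis sees at most two wedges, and such loops cancel in the
signed sum. Hence, one of the six configurations has a long line.

For Theorem~\ref{thm:higher}, the explicit signed sum is replaced by the Euler class
which underlies the topological Tverberg theorem \cite{Oza,Sar}. For
Theorem~\ref{thm:XY}, we flip the two Ising models embedded in the XY model in two
perpendicular half-spaces, which gives four configurations. In all three cases, the
bound on lengths is deduced in Section~\ref{sec:length} by a variant of Hammersley's
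argument \cite{Ham}.

\section{Preliminaries: Line systems and their flux}\label{sec:prelim}

Throughout, $c$ and $C$ denote positive constants which depend only on the model and
may change from line to line.

\subsection{Line systems}

We use two cell decompositions of $\R^d$ with vertex set $\Z^d$. One is the
decomposition into unit cubes. The other is the Kuhn triangulation, which divides
each cube $x+[0,1]^d$ into the $d!$ simplices with vertices
\[
x,\quad x+\mathbf e_{\pi(1)},\quad x+\mathbf e_{\pi(1)}+\mathbf e_{\pi(2)},\quad
\dots,\quad x+\mathbf e_1+\dots+\mathbf e_d,
\]
where $\pi$ is a permutation. In either case, the $(d-1)$-dimensional cells are
called \emph{faces}. The \emph{dual graph} $\Gamma$ has a vertex at the barycentre of
every $d$-cell and an edge across every face.

A \emph{line system} is a family of edge-disjoint oriented trails in $\Gamma$, each of
which is closed or bi-infinite. The diameter of a line is that of its vertex set. For
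an oriented face $t$, the \emph{flux} $v_t\in\{-1,0,1\}$ records whether a line crosses
$t$, and in which direction.

The hyperplane $\Pi=\{x_d=0\}$ and the box $H_n$ are unions of faces, which we orient
by the normal $\mathbf e_d$. Given $n$, define for each face $t\subset H_n$
\[
f_t=\begin{cases}
v_t&\text{if $t$ is crossed by a line of diameter at most $n$ which also crosses
$\Pi\setminus H_n$,}\\
0&\text{otherwise.}
\end{cases}
\]
In the absence of long lines, the flux through $H_n$ is a sum of local terms near its
rim.

\begin{lemma}\label{lem:flux}
Let $n\geq1$, let $t\subset H_n$ be a face and let $x$ be a vertex of $t$.
\begin{enumerate}
\item[$i)$] If $\Long_n$ does not occur, then
$\sum_{s\subset H_n}v_s=\sum_{s\subset H_n}f_s$.
\item[$ii)$] If $\max_{i<d}|x_i|<4n$, then $f_t=0$ for every line system.
\item[$iii)$] The value of $f_t$ is determined by the way the lines pass through the
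$d$-cells whose vertices lie in $x+\Lambda_{n+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line of finite diameter is closed, so it crosses $\Pi$ equally often in both
directions. If all of its crossings lie in $H_n$, it contributes nothing to the flux
through $H_n$. This proves $i)$.

Let $w$ be the barycentre of a $d$-cell containing $t$, so that $|w-x|<1$. A line
crossing $\Pi\setminus H_n$ visits a barycentre $w'$ with $|w'_i|>5n$ for some $i<d$.
Thus, $f_t\neq0$ implies $|x_i|>4n-1$, which is $ii)$. For $iii)$, follow the line from
$w$ until it either closes up or moves further than $n$ from $w$.
\end{proof}

\subsection{Tricolour percolation}

After a linear change of coordinates, the tessellation of $\R^d$ by permutohedra is
dual to the Kuhn triangulation. Its cells correspond to the points of $\Z^d$, and its
vertices and edges form the graph $\Gamma$. Its symmetry group acts transitively on
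the edges. For $d=3$, the permutohedron is the truncated octahedron.

Let $G$ be an ordered set of $d$ colours. For $a=(a_0,\dots,a_{d-1})\in G^d$, let
$\sgn(a)$ be the sign of $a$ as a permutation of $G$ if its entries are distinct, and
$0$ otherwise. Given a colouring $\chi\in G^{\Z^d}$ and an oriented face
$t=(y_0,\dots,y_{d-1})$, set
\[
v_t(\chi)=\sgn(\chi_{y_0},\dots,\chi_{y_{d-1}}).
\]
If the $d+1$ vertices of a $d$-simplex carry all colours, then exactly one colour is
repeated. In that case, exactly two of its faces have $v_t\neq0$, and their signs are
opposite in the boundary orientation. Otherwise, $v_t=0$ on all of its faces. Therefore,
$v(\chi)$ is the flux of a unique line system, whose lines are the tricolour paths
when $d=3$.

\subsection{The XY model}

For a finite box $\Lambda\subset\Z^3$ and an angle $a$, let $\mu^a_\Lambda$ be the law
of $\theta\in(\R/2\pi\Z)^{\Z^3}$ which equals $a$ outside $\Lambda$ and has density
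proportional to
\[
\exp\Big(\beta\sum_{xy}\cos(\theta_x-\theta_y)\Big),
\]
the sum being over the edges with an end-point in $\Lambda$. Ginibre's inequalities
\cite{Gin} imply that, for every finitely supported $k\in\Z^{\Z^3}$, the expectation
$\mu_\Lambda^0[\cos(k\cdot\theta)]$ is non-negative, increasing in $\beta$ and
decreasing in $\Lambda$. Consequently, $\mu^0_\Lambda$ converges as
$\Lambda\uparrow\Z^3$ to a Gibbs measure $\mu$ which is invariant under the symmetries
of the lattice. This is the measure in Theorem~\ref{thm:XY}. We set
\[
m_n=\mu^0_{\Lambda_n}[\cos\theta_0],\qquad
\beta_c=\sup\{\beta\geq0\mid m_n\text{ decays exponentially in }n\}.
\]
By the Lieb--Rivasseau inequality \cite{Lie,Riv}, the same $\beta_c$ is obtained from
the two-point function, and $\beta_c<\infty$ by \cite{FSS}. We will repeatedly use that
the conditional density of one free spin given all others is bounded by a constant
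depending only on $\beta$.

For an oriented edge $xy$, let $u_{xy}$ be the representative of $\theta_y-\theta_x$ in
$(-\pi,\pi)$, which exists almost surely. The \emph{vorticity} of an oriented plaquette
$t$ is
\[
v_t=\frac1{2\pi}\sum_{xy\in\partial t}u_{xy}\in\{-1,0,1\}.
\]
The vorticities of the six outward oriented faces of a cube sum to zero. In each cube,
independently, we match the incoming dual edges with the outgoing ones uniformly at
random. The resulting line system consists of the \emph{vortex lines}.

We realise the matching in a cube as a function of its six vorticities and an
independent uniform variable. We do so in such a way that the same pairs of edges are
matched when all six vorticities change sign. Then, reflecting all spins in a region
reverses the lines there and has no other effect on them.

\section{Long tricolour paths}\label{sec:tricolour}

Let $d=p^k$ with $p$ prime. We identify the set of colours with the group
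$G=(\Z/p\Z)^k$, so that $\chi$ has the Haar distribution on $G^{\Z^d}$.

\subsection{An algebraic obstruction}

\begin{definition}
A function $F:G^d\to\F_p$ is \textbf{invariant} if
$F(g_0+h,\dots,g_{d-1}+h)=F(g_0,\dots,g_{d-1})$ for all $g\in G^d$ and $h\in G$. It is
\textbf{degenerate} if it is invariant and there is a coordinate on which it does not
depend.
\end{definition}

The function $\sgn$ is invariant modulo $p$. Indeed, a non-zero translation of $G$ is a
product of $p$-cycles, which is an even permutation for odd $p$, and signs are
irrelevant for $p=2$. The point of this subsection is that $\sgn$ is not a sum of
degenerate functions. For three colours, ordered as $0,1,2$, this is a short
computation.

\begin{lemma}\label{lem:six}
Let $d=3$, and for $F:\F_3^3\to\F_3$, set
\[
\mathcal LF=\sum_{g_1,g_2\in\F_3}g_2\,F(0,g_1,g_2).
\]
Then $\mathcal LF=0$ for every degenerate $F$, whereas
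$\mathcal L[\sgn(a+\,\cdot\,)]=1$ for every $a\in\F_3^3$.
\end{lemma}

\begin{proof}
If $F$ does not depend on $g_1$, then the sum over $g_1$ gives a factor $3=0$. If $F$
does not depend on $g_2$, we use $\sum_{g_2}g_2=0$. If $F$ is invariant and does not
depend on $g_0$, then it is a function of $g_1-g_2$. Its sum over $g_1$ is then
independent of $g_2$, and we use $\sum_{g_2}g_2=0$ again.

For the second claim, the sum $\sum_{b\in\F_3}\sgn(a_0,b,a')$ equals $0$, $-1$ or $1$
according as $a'-a_0$ equals $0$, $1$ or $2$. In $\F_3$, it therefore equals $a_0-a'$.
Hence,
\[
\mathcal L[\sgn(a+\,\cdot\,)]=\sum_{g_2}g_2(a_0-a_2-g_2)=-\sum_{g_2}g_2^2=1.\qedhere
\]
\end{proof}

The general case is a reformulation of the obstruction found by \"Ozaydin \cite{Oza},
see also Sarkaria \cite{Sar}. It is not needed for Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:euler}
For every prime power $d=p^k$, the function $\sgn:G^d\to\F_p$ is not a sum of degenerate
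functions.
\end{lemma}

\begin{proof}
Let $J$ be the join of $d$ copies of the discrete set $G$. It is a $(d-2)$-connected
simplicial complex of dimension $d-1$, on which $G$ acts freely by simultaneous
translation. Its top simplices are the elements of $G^d$, and its $(d-2)$-simplices are
obtained by omitting one coordinate. Thus, the invariant functions are the
top-dimensional cochains of $J/G$ with coefficients in $\F_p$, and the sums of
degenerate functions are the coboundaries.

Let $V=\{w\in\R^G\mid\sum_gw_g=0\}$, with $G$ acting by translation of the indices. Map
each vertex $g$ of $J$, in any of the $d$ copies, to $\delta_g-\frac1d\mathbf 1\in V$,
and extend affinely. This map is equivariant, so it defines a section of the bundle
$J\times_GV\to J/G$, which has rank $d-1$ and is orientable over $\F_p$. On a simplex
$a\in G^d$, the map has a zero only if the entries of $a$ are distinct. The zero is then
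the barycentre, and its local degree is $\sgn(a)$ up to a global choice of orientation.
Hence, $\pm\sgn$ represents the Euler class of the bundle modulo $p$.

This class is the image of the Euler class $e(V)\in H^{d-1}(G;\F_p)$ under the
classifying map. Since $J$ is $(d-2)$-connected, that map is injective on $H^{d-1}$. It
remains to see that $e(V)\neq0$. The ring $H^*(G;\F_p)$ contains a polynomial ring in
$k$ variables, generated by $H^1$ if $p=2$ and by the Bocksteins of $H^1$ if $p$ is odd.
The representation $V$ is a sum of non-trivial irreducible real representations, and the
Euler class of each of them is a non-zero linear form in these variables. Their product
$e(V)$ is therefore non-zero.
\end{proof}

\subsection{Shifting the colours in wedges}

Define the \emph{label} $\rho(x)\in\{0,\dots,d-1\}$ of $x\in\Z^d$ as follows. If
$x_1,\dots,x_{d-1}\leq0$, then $\rho(x)=0$. Otherwise, $\rho(x)$ is the smallest index
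$i<d$ at which $\max_{j<d}x_j$ is attained.

\begin{lemma}\label{lem:labels}
If $x+\Lambda_r$ contains all $d$ labels, then $\max_{i<d}|x_i|\leq r$. Furthermore,
there is exactly one face $t_0\subset\Pi$ whose vertices carry all $d$ labels, and it has
the origin as a vertex.
\end{lemma}

\begin{proof}
The presence of label $0$ gives $x_i\leq r$ for all $i<d$, and the presence of label $i$
gives $x_i\geq1-r$.

A face in $\Pi$ has vertices $y_0\leq\dots\leq y_{d-1}$ in the coordinatewise order,
with $y_{d-1}=y_0+\mathbf e_1+\dots+\mathbf e_{d-1}$. Suppose that it carries all labels.
Label $0$ forces $y_0\leq0$, and label $i$ then forces the $i$th coordinate of $y_0$ to
vanish. So $y_0=0$, and $y_j$ is the indicator of a set $A_j$ of size $j$, where
$A_1\subset\dots\subset A_{d-1}=\{1,\dots,d-1\}$. The label of $y_j$ is $\min A_j$. These
minima are distinct precisely when $A_j=\{d-j,\dots,d-1\}$ for all $j$.
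\end{proof}

For a colouring $\chi$ and $g\in G^d$, define the shifted colouring
\[
\chi^g_x=\chi_x+g_{\rho(x)}.
\]
The following deterministic statement is the core of the paper.

\begin{proposition}\label{prop:orbit}
For every colouring $\chi$ and every $n\geq1$, there exists $g\in G^d$ with $g_0=0$ such
that $\chi^g\in\Long_n$. If $d=3$, one can choose $g$ with $g_0=0$ and $g_2\neq0$.
\end{proposition}

\begin{proof}
Fix $\chi$, and consider the $\F_p$-valued function
\[
\Phi(g)=\sum_{t\subset H_n}\big(v_t(\chi^g)-f_t(\chi^g)\big).
\]
By Lemma~\ref{lem:flux}$i)$, it suffices to find $g$ as in the statement with
$\Phi(g)\neq0$.

Adding the same element of $G$ to all colours changes neither the unoriented lines nor
the flux modulo $p$. Hence, each of the functions $g\mapsto v_t(\chi^g)$ and
$g\mapsto f_t(\chi^g)$ is invariant. For $t\neq t_0$, some label is missing from $t$, so
$g\mapsto v_t(\chi^g)$ is degenerate.

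We claim that $g\mapsto f_t(\chi^g)$ is degenerate for every $t$. Let $x$ be a vertex of
$t$. By Lemma~\ref{lem:flux}$ii)$, we may assume that $\max_{i<d}|x_i|\geq4n>n+2$. By
Lemma~\ref{lem:labels}, some label $j$ is then missing from $x+\Lambda_{n+2}$. By
Lemma~\ref{lem:flux}$iii)$, $f_t(\chi^g)$ does not depend on $g_j$.

Finally, let $a_j$ be the colour under $\chi$ of the vertex of $t_0$ with label $j$. Then
$v_{t_0}(\chi^g)=\pm\sgn(a+g)$, with a sign independent of $g$. In conclusion,
\[
\Phi=\pm\sgn(a+\,\cdot\,)+\text{a sum of degenerate functions}.
\]
If $d=3$, Lemma~\ref{lem:six} gives $\mathcal L\Phi=\pm1$, so $\Phi(0,g_1,g_2)\neq0$ for
some $g_1$ and some $g_2\neq0$. In general, translates of degenerate functions are
degenerate, so Lemma~\ref{lem:euler} shows that $\Phi$ is not identically zero. Since
$\Phi$ is invariant, it is non-zero at some $g$ with $g_0=0$.
\end{proof}

\begin{remark}
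For $d=3$, applying Lemma~\ref{lem:six} to every face shows that
$\sum_{g_1,g_2}g_2\,v(\chi^{(0,g_1,g_2)})$ is, modulo $3$, a single line along the axis
of the three wedges. This is the counterpart of the identity
$\eta\triangle(\eta\triangle\gamma)=\gamma$ in \cite{HKK}.
\end{remark}

\begin{proof}[Proof of the bounds on $\Long_n$ in Theorems~\ref{thm:main}
and~\ref{thm:higher}]
By invariance of the Haar measure, each $\chi^g$ has the law of $\chi$. By
Proposition~\ref{prop:orbit} and a union bound,
\[
1\leq\sum_g\Prb[\chi^g\in\Long_n],
\]
where the sum has $d^{d-1}$ terms in general and six terms for $d=3$. All terms equal
$\Prb[\Long_n]$. Since $H_n$ is covered by a bounded number of boxes of any side length
proportional to $n$, another union bound shows that the symmetric point is in the
extended phase.
\end{proof}

\section{Long vortex lines in the XY model}\label{sec:XY}

In this section, we fix $\beta<\beta_c$.

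\subsection{The embedded Ising models}

We use the representation of Wolff \cite{Wol} and Chayes \cite{Cha}, see also \cite{DF}.
Write
\[
\cos\theta_x=\sigma_x\cos\alpha_x,\qquad\sin\theta_x=\tau_x\sin\alpha_x,
\]
with $\alpha_x\in[0,\pi/2]$ and $\sigma_x,\tau_x\in\{\pm1\}$. Under $\mu_\Lambda^0$ and
given $\alpha$, the signs $\sigma$ and $\tau$ are independent Ising models with couplings
$\beta\cos\alpha_x\cos\alpha_y$ and $\beta\sin\alpha_x\sin\alpha_y$, respectively. The
first has plus boundary conditions and the second has free ones. Under
$\mu_\Lambda^{\pi/2}$, the boundary conditions are interchanged.

Let $\omega^1$ and $\omega^2$ be the corresponding random-cluster configurations in the
Edwards--Sokal coupling \cite{ES}. That is, given $\theta$, the edge $xy$ is open in
$\omega^1$ with probability $1-\exp(-2\beta(\cos\theta_x\cos\theta_y)_+)$, likewise for
$\omega^2$ with sines, and all these choices are independent. The probabilities are
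continuous in $\theta$, so the joint laws under $\mu^0_\Lambda$ converge locally to the
joint law under $\mu$. We write $\zeta=(\alpha,\omega^1,\omega^2)$.

\begin{lemma}\label{lem:haar}
Under $\mu$, the cluster of a given vertex in $\omega^1$ or $\omega^2$ has diameter
greater than $n$ with probability at most $Ce^{-cn}$. Given $\zeta$, the pair
$(\sigma,\tau)$ is Haar distributed on the group of pairs of sign configurations which
are constant on the clusters of $\omega^1$ and $\omega^2$, respectively.
\end{lemma}

\begin{proof}
Let $|x-y|=n+1$ and $\Lambda\supset x+\Lambda_{n+1}$. By Ginibre's inequalities,
$0\leq\mu_\Lambda^0[\cos(\theta_x\pm\theta_y)]\leq m_n$. Hence, both
$\mu_\Lambda^0[\cos\theta_x\cos\theta_y]$ and $\mu_\Lambda^0[\sin\theta_x\sin\theta_y]$
are at most $m_n$. By the Edwards--Sokal coupling,
\[
\mu_\Lambda^0[\cos\theta_x\cos\theta_y]
=\mu_\Lambda^0\big[\cos\alpha_x\cos\alpha_y\,\mathbf 1_{x\cc y\text{ in }\omega^1}\big].
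\]
The single spin densities are bounded, so $\cos\alpha_x<\delta$ has probability at most
$C\delta$. Thus, $x\cc y$ in $\omega^1$ has probability at most $m_n\delta^{-2}+C\delta$
for every $\delta>0$, and the same holds in $\omega^2$. Optimising over $\delta$, summing
over $y$ and letting $\Lambda\uparrow\Z^3$ gives the first claim.

In finite volume, flipping the sign of a cluster which does not reach the boundary
preserves the joint law. This passes to the limit. Since all clusters are finite under
$\mu$, the second claim follows.
\end{proof}

\subsection{Flipping the signs in two half-spaces}

\begin{proof}[Proof of the bound on $\Long_n$ in Theorem~\ref{thm:XY}]
We may assume $n\geq2$. Let $A$ be the union of the clusters of $\omega^1$ which meet
$\{x_1\geq0\}$, and let $B$ be the union of the clusters of $\omega^2$ which meet
$\{x_2\geq0\}$. For $i,j\in\{0,1\}$, let $\theta^{ij}$ be obtained from $\theta$ by
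flipping $\sigma$ on $A$ if $i=1$, and flipping $\tau$ on $B$ if $j=1$. By
Lemma~\ref{lem:haar}, each $\theta^{ij}$ has law $\mu$. We use the same uniform variables
for the matchings in all four configurations.

Let $\mathtt{Small}_n$ be the event that all clusters of $\omega^1$ and $\omega^2$ meeting
$\Lambda_{7n}$ have diameter at most $n$. It has probability at least $1-Ce^{-cn}$. On
this event, the following relations hold in $\Lambda_{7n}$:
\begin{equation}\label{eq:relations}
\begin{aligned}
\theta^{1j}&=\pi-\theta^{0j}&&\text{on }\{x_1\geq0\},&\qquad
\theta^{1j}&=\theta^{0j}&&\text{on }\{x_1<-n\},\\
\theta^{i1}&=-\theta^{i0}&&\text{on }\{x_2\geq0\},&\qquad
\theta^{i1}&=\theta^{i0}&&\text{on }\{x_2<-n\}.
\end{aligned}
\end{equation}
By a union bound, it suffices to show that on $\mathtt{Small}_n$, one of the four
configurations belongs to $\Long_n$.

Let $N^{ij}$ be the flux of $\theta^{ij}$ through $H_n$. We first show that
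\begin{equation}\label{eq:odd}
N^{00}+N^{10}+N^{01}+N^{11}\quad\text{is odd.}
\end{equation}
The number $2\pi N^{ij}$ is the sum of $u(\theta^{ij})$ around the boundary of the square
$H_n$. A reflection of the spins changes the sign of $u$. By \eqref{eq:relations}, the
sides $x_1=5n$ and $x_2=5n$ therefore cancel in the sum over $i$ and $j$.

Let $a=(-5n,-5n,0)$, $b=(5n,-5n,0)$ and $b'=(-5n,5n,0)$. Denote by $I^{ij}$ the sum of
$u(\theta^{ij})$ along the side from $a$ to $b$, and by $K^{ij}$ the sum along the side
from $b'$ to $a$. By \eqref{eq:relations}, $I^{i1}=I^{i0}$ and $K^{1j}=K^{0j}$. Modulo
$2\pi$, each of these sums is the difference of the spins at the two end-points. Hence,
\begin{align*}
\pi\sum_{i,j}N^{ij}&=I^{00}+I^{10}+K^{00}+K^{01}\\
&\equiv(\theta_b-\theta_a)+(\pi-\theta_b-\theta_a)+(\theta_a-\theta_{b'})
+(\theta_a+\theta_{b'})=\pi\pmod{2\pi},
\end{align*}
which is \eqref{eq:odd}.

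Next, we show that $\sum_{i,j}f_t(\theta^{ij})$ is even for every plaquette
$t\subset H_n$. Let $x$ be a vertex of $t$. By Lemma~\ref{lem:flux}$ii)$, we may assume
that $|x_1|\geq4n$ or $|x_2|\geq4n$. Then $x+\Lambda_{n+2}$ is contained in $\Lambda_{7n}$
and in one of the four half-spaces of \eqref{eq:relations}. In this box, the four
configurations thus split into two pairs, such that the members of a pair are equal or
reflections of each other. By Lemma~\ref{lem:flux}$iii)$, the values of $f_t$ within a pair
agree up to sign, so their sum is even.

If none of the four configurations belonged to $\Long_n$, then Lemma~\ref{lem:flux}$i)$
would show that $\sum_{i,j}N^{ij}$ is even. This contradicts \eqref{eq:odd}.
\end{proof}

\section{Infinite expected lengths from long lines}\label{sec:length}

\subsection{Road map}

A union bound over the faces of $H_n$ shows that, in all three theorems, the line through
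some fixed edge has diameter greater than $n$ with probability at least $cn^{-(d-1)}$.
This alone does not make its expected length infinite. To improve the bound, we extract
from a long line many pieces of length $\ell$ which depend on disjoint sets of independent
variables, each piece starting next to the previous one. There are of order $\ell$ possible
starting points for each piece. Hence, if $\ell\,\Prb[L_e\geq\ell]$ were small, long lines
would be superpolynomially rare.

For the XY model, we must first express the lines in terms of independent variables. The
reader interested only in tricolour percolation may skip Section~\ref{sec:coding} and
Lemma~\ref{lem:animals}, and take $R_e=1$ below.

For an edge $e$ of $\Gamma$, let $[e]\in\Z^d$ be the lexicographically smallest vertex of
the face which it crosses. Write $e\sim e'$ if $e$ and $e'$ share an end-point, allowing
$e=e'$, and note that this implies $|[e]-[e']|\leq1$. Set $B(e,r)=[e]+\Lambda_r$, with
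$B(e,-1)=\emptyset$. The \emph{state} of $e$ specifies whether a line uses $e$ and, if so,
in which direction and which edge comes next.

\begin{definition}\label{def:coded}
A random line system is \textbf{exponentially coded} if it is a translation equivariant
function of i.i.d.\ variables $(\xi_z)_{z\in\Z^d}$, and there are translation equivariant
radii $R_e\in\{0,1,\dots\}$ such that:
\begin{enumerate}
\item[a)] $\Prb[R_e>r]\leq Ce^{-cr}$ for all $e$ and $r$.
\item[b)] The variables $(\xi_z)_{z\in B(e,r)}$ determine whether $R_e=r$ and, if so, the
state of $e$.
\end{enumerate}
\end{definition}

The line system of an i.i.d.\ colouring is exponentially coded with $R_e=1$.

\subsection{Coding the XY model}\label{sec:coding}

D'Alimonte and Lammers \cite{DL} proved that the disordered XY model is a factor of
i.i.d.\ with exponentially small information clusters. We need a statement of this kind in
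the form of Definition~\ref{def:coded}, and include a proof for completeness. It follows
the monotone coupling from the past of \cite{vdBS,HS,PW}.

\begin{proposition}\label{prop:coding}
For $\beta<\beta_c$, the vortex lines of the XY model are exponentially coded.
\end{proposition}

\begin{proof}
Order the triples $\zeta=(\alpha,\omega^1,\omega^2)$ by the pointwise order of
$(\alpha,-\omega^1,\omega^2)$. On the vertices outside $\Lambda$ and the edges with no
end-point in $\Lambda$, we give $\zeta$ its minimal value under $\mu_\Lambda^0$ and its
maximal value under $\mu_\Lambda^{\pi/2}$. This is consistent with the boundary conditions
of the two Ising models.

\emph{Step 1: A monotone coupling.} We construct $\zeta^-_\Lambda\sim\mu_\Lambda^0$ and
$\zeta^+_\Lambda\sim\mu_\Lambda^{\pi/2}$ for all boxes at once, such that
\begin{equation}\label{eq:sandwich}
\zeta^-_\Lambda\leq\zeta^-_{\Lambda'}\leq\zeta^+_{\Lambda'}\leq\zeta^+_\Lambda
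\qquad\text{whenever }\Lambda\subset\Lambda'.
\end{equation}
Under each of these four measures, the density of $\alpha$ is proportional to the product
of two Ising partition functions. Its logarithmic derivative in $\alpha_x$ is
\[
\beta\sum_{y:\,xy\text{ an edge}}\Big(\cos\alpha_x\sin\alpha_y\langle\tau_x\tau_y\rangle_\alpha
-\sin\alpha_x\cos\alpha_y\langle\sigma_x\sigma_y\rangle_\alpha\Big).
\]
By Griffiths' inequalities, Ising correlations are non-negative and increasing in the
couplings. At a fixed value of $\alpha_x$, the above expression therefore increases when the
other coordinates of $\alpha$ increase, when fewer $\sigma$-spins are fixed to be plus, and
when more $\tau$-spins are fixed to be plus. So for $x\in\Lambda$, the conditional law of
$\alpha_x$ increases stochastically with the other coordinates, and also from left to right
along the four measures in \eqref{eq:sandwich}.

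Attach to every vertex an i.i.d.\ sequence of uniform variables, indexed by negative times.
At each time, resample the $\alpha_x$ in the given box in lexicographic order, by applying
the conditional quantile functions to these variables. Start at time $-T$, from the minimal
state for the boundary condition $0$ and from the maximal state for $\pi/2$. The updates
preserve the order of the four chains. This includes the updates in $\Lambda'\setminus\Lambda$,
where the chains of $\Lambda$ stay at their extreme values. The states at time $0$ are
monotone in $T$. Their limits have the correct laws, because the conditional densities are
bounded below.

Given these values of $\alpha$, repeat the construction for $\omega^1$ and $\omega^2$, using
new uniform variables attached to the edges. An edge $xy$ is declared open in $\omega^1$ with
probability $s=1-\exp(-2\beta\cos\alpha_x\cos\alpha_y)$ if its end-points are otherwise
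connected, and with probability $s/(2-s)$ if they are not. The rule for $\omega^2$ is the same
with sines. These updates are monotone in $\zeta$, so we obtain \eqref{eq:sandwich}.

The limit $\zeta=\lim_\Lambda\zeta^-_\Lambda$ has the law prescribed by $\mu$, is translation
equivariant, and lies between $\zeta_\Lambda^-$ and $\zeta_\Lambda^+$ for every box $\Lambda$.
Attach two fair signs to every vertex. Give each cluster of $\omega^1$ the first sign, and each
cluster of $\omega^2$ the second sign, of its lexicographically smallest vertex. By
Lemma~\ref{lem:haar}, the resulting spins have law $\mu$. Finally, let $\xi_z$ consist of the
variables attached to $z$, and of those attached to the edges and the cube with smallest
vertex $z$.

\emph{Step 2: The two boundary conditions are close.} Under $\mu^0_{\Lambda_n}$, condition on
$\sin(\theta+\pi/4)$. The signs of $\cos(\theta+\pi/4)$ then form an Ising model with plus
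boundary conditions. Let $\mathcal C$ be the cluster of the boundary in its random-cluster
representation. Applying the reflection $\theta\mapsto\pi/2-\theta$ on $\mathcal C$ and
outside $\Lambda_n$ gives a sample of $\mu_{\Lambda_n}^{\pi/2}$. For $x\in\Lambda_{n/2}$,
\[
\mu^0_{\Lambda_n}\big[|\cos(\theta_x+\pi/4)|\,\mathbf 1_{x\in\mathcal C}\big]
=\mu^0_{\Lambda_n}[\cos(\theta_x+\pi/4)]\leq m_{\lfloor n/2\rfloor}.
\]
As in Lemma~\ref{lem:haar}, it follows that $\mathcal C$ meets $\Lambda_{n/2}$ with
exponentially small probability. So there is $\kappa>0$ such that the restrictions of
$\zeta^-_{\Lambda_n}$ and $\zeta^+_{\Lambda_n}$ to $\Lambda_{n/2}$ have laws within total
variation distance $Ce^{-2\kappa n}$. Since the coupling of Step~1 is monotone, a given edge
of $\Lambda_{n/2}$ has different states in the two configurations with probability at most
$Ce^{-2\kappa n}$, and $\E[\alpha_x^+-\alpha_x^-]\leq Ce^{-2\kappa n}$ for $x\in\Lambda_{n/2}$.

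\emph{Step 3: The radii.} Let $[e]=0$, $n\geq10$ and $\delta=e^{-\kappa n}$. Consider the
event that the following three conditions hold.
\begin{itemize}
\item The edge variables of $\zeta^-_{\Lambda_n}$ and $\zeta^+_{\Lambda_n}$ agree in
$\Lambda_{n/2}$, and their clusters meeting $\Lambda_2$ are contained in $\Lambda_{n/2-1}$.
\item We have $\alpha^+-\alpha^-\leq\delta$ on $\Lambda_2$.
\item Among the spins on $\Lambda_2$ formed from $\alpha^-$ and the signs of these clusters,
no two neighbours are within $2\delta$ of being antipodal.
\end{itemize}
This event is determined by $\xi$ on $\Lambda_{n+1}$. Under the first two conditions, the spins
formed from $\alpha^-$ are within $\delta$ of the true spins. If the third condition holds as
well, they have the same vorticities, so the state of $e$ is determined.

The first two conditions fail with probability at most $Ce^{-cn}$, by Step~2,
Lemma~\ref{lem:haar} and Markov's inequality. If only the third fails, two true neighbouring
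spins are within $4\delta$ of being antipodal, which has probability at most $C\delta$. We may
therefore take $R_e=n+1$ for the first $n\geq10$ at which the event occurs, and define the
other radii by translation.
\end{proof}

\subsection{Chains of independent pieces}

Consider an exponentially coded line system, and set
\[
W_e=\sum_{e'\sim e}(2R_{e'}+1)^d.
\]
We first show that a trail of length $\ell$ depends on only of order $\ell$ variables. This is a
greedy lattice animal estimate in the spirit of \cite{CGGK}.

\begin{lemma}\label{lem:animals}
There exists $M\geq1$ such that the following event $\mathtt{Tame}_\ell$ fails with probability
smaller than any power of $1/\ell$ as $\ell\to\infty$:
\begin{itemize}
\item $R_e\leq\log^2\ell$ whenever $[e]\in\Lambda_{2\ell^3}$, and
\item every trail $e_1,\dots,e_\ell$ in $\Gamma$ with $[e_1]\in\Lambda_{\ell^3}$ satisfies
$\sum_iW_{e_i}\leq M\ell$.
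\end{itemize}
\end{lemma}

\begin{proof}
The first condition is handled by a union bound. For the second, let $r\leq\log^2\ell$ be a
power of $2$. Tile $\Z^d$ by \emph{small boxes} of side $r$, grouped into \emph{large boxes} of
side $b=r^{2d+1}$. Call a small box \emph{bad} if it contains $[e]$ for some $e$ with $R_e>r$.
This has probability at most $\varepsilon_r=Cr^de^{-cr}$, and is determined by $\xi$ within
distance $r$ of the box. Hence, the small boxes fall into $3^d$ classes, within each of which
these events are independent.

For a trail as in the statement, the points $[e']$ with $e'\sim e_i$ for some $i$ are covered by
a connected set of $N=\lceil C\ell/b\rceil$ large boxes, where diagonal adjacency is allowed.
There are at most $C\ell^{3d}C^N$ such sets. A given one contains $3^dN$ or more bad boxes with
probability at most
\[
3^d\binom{Nb^d}{N}\varepsilon_r^N\leq3^d(3b^d\varepsilon_r)^N.
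\]
Since $b^d\varepsilon_r\to0$ as $r\to\infty$, there is a power of two $r_*$ such that for
$r\geq r_*$, a union bound over all these sets gives at most $C\ell^{3d}2^{-N}$. Summed over
$r_*\leq r\leq\log^2\ell$, this is smaller than any power of $1/\ell$.

Outside these exceptional events, every trail is adjacent to at most
$CNr^d\leq C\ell r^{-d-1}$ edges with $R_{e'}\in(r,2r]$. They contribute at most $C\ell/r$ to
$\sum_iW_{e_i}$, and the edges with $R_{e'}\leq r_*$ contribute at most $C\ell$. Summing over
$r$ finishes the proof.
\end{proof}

Let $D$ be the finite set of edges $e$ with $[e]=0$, and let
$q(\ell)=\sum_{e\in D}\Prb[L_e\geq\ell]$.

\begin{proposition}\label{prop:length}
Suppose that an exponentially coded line system satisfies, for all $n\geq1$,
\begin{equation}\label{eq:poly}
\Prb[\text{some line through an edge of $D$ has diameter greater than }n]\geq cn^{-(d-1)}.
\end{equation}
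Then there exists $c'>0$ such that $q(\ell)\geq c'/\ell$ for all $\ell\geq1$.
\end{proposition}

\begin{proof}
Since $q$ is decreasing, it suffices to consider large $\ell$.

A \emph{piece} consists of distinct edges $e_1,\dots,e_\ell$, an edge $e_0\sim e_1$, and integers
$r_0\geq-1$ and $r_1,\dots,r_\ell\geq0$. It \emph{occurs} if $e_1,\dots,e_\ell$ are consecutive
edges of a line in its forward direction, $R_{e_i}=r_i$ for $1\leq i\leq\ell$, and $R_{e_0}>r_0$.
By Definition~\ref{def:coded}, this event is determined by $\xi$ on the \emph{support}
$\bigcup_{i=0}^\ell B(e_i,r_i)$. We say that the piece is \emph{rooted} at $z\in\Z^d$ if
$|z-[e_0]|=r_0+1$.

\emph{Step 1: Counting pieces.} Let $\lambda$ be the expected number of occurring pieces rooted at
a given point, say the origin. Such a piece is determined by $e_0$ and $e_1$. By translation
invariance,
\[
\lambda\leq\sum_{e_0\sim e_1}\Prb\big[R_{e_0}\geq|[e_0]|,\ L_{e_1}\geq\ell\big]
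=\sum_{e\in D}\E\big[W_e\mathbf 1_{L_e\geq\ell}\big].
\]
The map $S$ which sends an edge to its successor on its line is a translation equivariant
bijection of $\{e\mid L_e\geq\ell\}$. By the mass transport principle, the right-hand side is
unchanged if $W_e$ is replaced by $W_{S^ie}$, and hence also if it is replaced by the average
$\frac1\ell\sum_{i=0}^{\ell-1}W_{S^ie}$. On $\mathtt{Tame}_\ell$, this average is at most $M$. In
any case, it is at most $\max_{[e']\in\Lambda_\ell}W_{e'}$, which has second moment at most
$C\ell^d$. By Lemma~\ref{lem:animals} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lambda}
\lambda\leq Mq(\ell)+\ell^{-2}
\end{equation}
for large $\ell$.

Let $k=\lfloor\ell/3\rfloor$ and $F_0=\{0\}$. A \emph{chain} is a sequence of $k$ pieces with
pairwise disjoint supports $F_1,\dots,F_k$, each of size at most $M\ell$, such that the $j$th piece
is rooted at a point of $F_{j-1}$. The pieces of a chain occur independently. Summing over them
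from the last to the first, we get
\begin{equation}\label{eq:chain}
\Prb[\text{all pieces of some chain occur}]\leq(M\ell\lambda)^k.
\end{equation}

\emph{Step 2: A long line contains a chain.} Suppose that $\mathtt{Tame}_\ell$ holds, and that the
line through $\gamma_0\in D$ has diameter greater than $3\ell^2$. Following it forwards, we obtain
distinct edges $\gamma_0,\dots,\gamma_T$, where $T$ is the first time with
$[\gamma_T]\notin\Lambda_{\ell^2}$. Write $B_s=B(\gamma_s,R_{\gamma_s})$. All these boxes have
radius at most $\ell$.

We construct the pieces recursively for $j=1,\dots,k$, in such a way that
$F_j\subset\Lambda_{3j\ell}$. Let $s_j$ be the last time $s\leq T$ at which $B_s$ meets $F_{j-1}$.
Then $[\gamma_{s_j}]\in\Lambda_{(3j-2)\ell}$, so $s_j+\ell<T$. The $j$th piece has edges
$e_i=\gamma_{s_j+i}$ for $0\leq i\leq\ell$, and radii
\[
r_0=\operatorname{dist}([e_0],F_{j-1})-1,\qquad r_i=R_{e_i}\quad(1\leq i\leq\ell).
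\]
It occurs and is rooted at a point of $F_{j-1}$. Its support $F_j$ is contained in
$\Lambda_{3j\ell}$, and has size at most $\sum_{i=1}^\ell W_{e_i}\leq M\ell$. Since
$B_{s_j+\ell}\subset F_j$, the time $s_{j+1}$ exists and is at least $s_j+\ell$.

The set $F_j$ is disjoint from $F_{j-1}$, by the choice of $r_0$ and the maximality of $s_j$. It is
also disjoint from $F_i$ for $i<j-1$, because it is covered by boxes $B_s$ with
$s\geq s_j>s_{i+1}$. Thus, we have constructed a chain.

\emph{Step 3: Conclusion.} Suppose that $q(\ell)\leq1/(4M^2\ell)$. For large $\ell$,
\eqref{eq:lambda} gives $M\ell\lambda\leq\frac12$. By \eqref{eq:poly}, Step~2 and \eqref{eq:chain},
\[
c(3\ell^2)^{-(d-1)}\leq2^{-\lfloor\ell/3\rfloor}+1-\Prb[\mathtt{Tame}_\ell].
\]
By Lemma~\ref{lem:animals}, this is false for all large $\ell$. Hence, $q(\ell)>1/(4M^2\ell)$ for
all large $\ell$.
\end{proof}

\begin{proof}[End of the proofs of Theorems~\ref{thm:main}, \ref{thm:higher} and~\ref{thm:XY}]
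In each case, the line system is exponentially coded, and we have shown that $\Prb[\Long_n]$ is
bounded below for large $n$. Since $H_n$ consists of at most $Cn^{d-1}$ faces, a union bound and
translation invariance give \eqref{eq:poly}, first for large $n$ and then for all $n$ by
monotonicity. By symmetry, the law of $L_e$ does not depend on $e$. Proposition~\ref{prop:length}
therefore gives $\Prb[L_e\geq\ell]\geq c/\ell$, and summing over $\ell$ gives $\E[L_e]=\infty$.
\end{proof}

\section{Perspective}

We end with the questions which our method leaves open.

\subsection{Infinite paths}
Sheffield and Yadin also ask whether there is an infinite tricolour path at the symmetric point. We
do not prove this. Theorem~\ref{thm:higher} includes the case $d=2$, where the lines are the
interfaces of critical site percolation on the triangular lattice, and these are all finite. A proof
in three dimensions must therefore use something beyond the arguments of this paper.

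Our proof also needs the exact symmetry between the colours.

\begin{question}
Is $(\frac13,\frac13,\frac13)$ an interior point of the extended phase?
\end{question}

\subsection{Dimensions which are not prime powers}
The restriction on $d$ in Theorem~\ref{thm:higher} comes from Lemma~\ref{lem:euler}. For other values
of $d$, the corresponding obstruction vanishes even for the full group of permutations of the colours
\cite{Oza}. The first case not covered is the following.

\begin{question}
For six equally likely colours in dimension six, is $\inf_n\Prb[\Long_n]>0$?
\end{question}

\subsection{The XY model at $\beta=\beta_c$}
The relations \eqref{eq:relations} require the clusters of the embedded Ising models to be small
compared to $H_n$. At $\beta_c$, the proof still gives
$\Prb[\Long_n]\geq\frac14\Prb[\mathtt{Small}_n]$ if one flips only the finite clusters. However, we
have no uniform lower bound on $\Prb[\mathtt{Small}_n]$ there.

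\end{document}
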